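\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\let\emptyset=\varnothing
\let\phi=\varphi
\newcommand{\restrict}{\restriction}
\newcommand{\N}{\mathbb{N}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\hull}{\mathsf{hull}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}[thm]{Question}

\title{Base partition for families of tame matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A matroid is tame if each of its circuits meets each of its cocircuits in a finite set. We prove that every family of tame matroids which has a base packing and a base covering also has a base partitioning, with no restriction on the size of the family or of the ground set. This was previously known for direct sums of finitary and cofinitary matroids. We also construct in ZFC a nearly finitary matroid for which the statement fails. Together these results answer the three questions posed by Erde, Gollin, Jo\'o, Knappe and Pitz.
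\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
Consider a family $\mathcal{M}=(M_i\colon i\in K)$ of matroids on a set~$E$, and choose a base~$B_i$ of each~$M_i$. The chosen bases form
\begin{itemize}
\item a \emph{base covering} if every element of $E$ lies in at least one of them,
\item a \emph{base packing} if every element of $E$ lies in at most one of them, and
\item a \emph{base partitioning} if every element of $E$ lies in exactly one of them.
\end{itemize}
For which matroids do a base covering and a base packing guarantee a base partitioning? For finite~$E$ the implication follows by counting. For infinite~$E$, even the case of two very simple matroids contains the Cantor-Bernstein theorem. Erde, Gollin, Jo\'o, Knappe and Pitz proved the following.

\begin{thm}[{\cite[Theorem 1.2]{EGJKP}}]\label{thm:old}
If each $M_i$ is finitary or cofinitary and $\mathcal{M}$ has a base covering and a base packing, then $\mathcal{M}$ has a base partitioning.
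\end{thm}

Jo\'o~\cite{Joo} later gave a shorter proof. His theorem allows each $M_i$ to be the direct sum of a finitary and a cofinitary matroid, and it also deals with sets which are not bases. As far as we know, these direct sums form the largest class of matroids for which the conclusion of Theorem~\ref{thm:old} has been established. In such a matroid no component has both an infinite circuit and an infinite cocircuit.

A matroid is \emph{tame} if $C\cap D$ is finite for every circuit $C$ and every cocircuit $D$, and \emph{wild} otherwise~\cite{BCwild}. All the matroids above are tame. So are the infinite graphic matroids of~\cite{BCC} and the $\Psi$-matroids of~\cite{BCdet,BCubi}, whose circuits are the topological circles of a locally finite graph that use only ends from a prescribed set~$\Psi$. Already the double ladder, with exactly one of its ends in~$\Psi$, gives a connected tame matroid with infinite circuits and infinite cocircuits. Question~1.6 of~\cite{EGJKP} asks whether Theorem~\ref{thm:old} extends to tame matroids or, failing that, to graphic matroids or to $\Psi$-matroids. Our main result gives a positive answer in the strongest of these forms.

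\begin{thm}\label{thm:main}
A family of tame matroids on a common ground set has a base partitioning if and only if it has a base covering and a base packing.
\end{thm}

Both the family and the ground set may have any cardinality. Since tameness is invariant under duality, we may apply the theorem to a pair $(M_0,M_1^*)$.

\begin{cor}
Let $M_0$ and $M_1$ be tame matroids on the same set. If each of them has a base which is independent in the other, then they have a common base. \qed
\end{cor}

We derive Theorem~\ref{thm:main} from an exchange property of a single matroid. If $P$ and $R$ are bases, then any subset of $R\setminus P$ can be inserted into $P$ at the expense of some subset of $P\setminus R$. In a tame matroid all these exchanges can be chosen monotonically.

\begin{thm}\label{thm:exchange}
Let $P$ and $R$ be bases of a tame matroid. Then there is a map $\phi\colon\mathcal{P}(R\setminus P)\to\mathcal{P}(P\setminus R)$ such that
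\begin{enumerate}[label=(\arabic*)]
\item $(P\setminus\phi(X))\cup X$ is a base for every $X\subseteq R\setminus P$, and
\item $\phi(X)\subseteq\phi(X')$ whenever $X\subseteq X'\subseteq R\setminus P$.
\end{enumerate}
\end{thm}

Some hypothesis on the matroids is necessary. Under the Continuum Hypothesis there is a countable matroid two copies of which violate the conclusion of Theorem~\ref{thm:old}, see~\cite[Theorem~1.5]{EGJKP}. Questions~1.7 and~1.8 of that paper ask whether the theorem extends to nearly finitary and nearly cofinitary matroids, and whether there is a counterexample for arbitrary matroids in ZFC. We settle both with one example.

\begin{thm}\label{thm:example}
In ZFC there is a nearly finitary matroid $M$ on $\N$ such that each of the families $(M,M)$ and $(M,N)$ has a base covering and a base packing but no base partitioning. Here $N$ is the direct sum of the $1$-uniform matroids on the pairs $\{2n,2n+1\}$.
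\end{thm}

The matroid $N$ is both finitary and cofinitary. So Theorem~\ref{thm:main} becomes false as soon as one member of the family is allowed to be wild.

\subsection{Open questions}
Our proof uses in an essential way that $P$ and $R$ are bases, and it does not extend those results of~\cite{Joo} which concern other sets. One of them answers the next question positively for finitary matroids.

\begin{quest}
Let $I_0$ and $I_1$ be common independent sets of two tame matroids $M_0$ and~$M_1$. Is there a common independent set which spans $I_i$ in $M_i$ for both~$i$?
\end{quest}

A positive answer to the following question would strengthen Lemma~\ref{lem:wheel} below. The order of a separation is meant in the sense of~\cite{BW}.

\begin{quest}
Given a circuit $C$ and a cocircuit $D$ of a tame matroid, is there a separation of finite order with $C\setminus D$ on one side and $D\setminus C$ on the other?
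\end{quest}

\subsection{Structure of this paper}
Section~\ref{sec:matroids} fixes notation and lists the facts about infinite matroids that we use. Section~\ref{sec:prep} develops the structural properties of tame matroids from which Theorems~\ref{thm:exchange} and~\ref{thm:main} are deduced in Section~\ref{sec:main}. Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}, which can be read on its own.

\subsection{Sketch of the proof}
Given the maps from Theorem~\ref{thm:exchange}, a base partitioning is obtained as a fixed point of a monotone map on $\mathcal{P}(E)$. To construct $\phi$ we may assume that $P$ and $R$ partition~$E$. We order $P$ linearly and discard an edge of $P$ if it is spanned by $X$ together with the smaller edges of~$P$. This combination of the greedy algorithm with the Knaster-Tarski theorem comes from Fleiner's work on matroid kernels~\cite{Fleiner}. A related greedy rule along a well-order is used by Jo\'o~\cite{Joo}.

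The difficulty is to find an order for which the greedy rule always yields a base. For independence we would like circuits to have a largest edge in $P$, and for spanning we would like cocircuits to have a smallest one. A well-order does this in a finitary matroid, and a reversed well-order does it in a cofinitary one. For tame matroids we first solve the problem locally. Let $G$ be the union of the fundamental graphs of $P$ and~$R$. We show that every ball of finite radius in $G$ has a suitable order. Then we divide $P$ into layers by the distance from a root, and place all even layers before all odd ones. Deleting the odd layers disconnects the even ones from each other, and contracting the even layers disconnects the odd ones, so the local orders suffice.

The order on a ball is built by induction on the radius. For this we need a stronger form of tameness. Start with a circuit and, finitely many times, choose a base and add all fundamental circuits of the edges collected so far. We prove that the resulting set still meets every cocircuit finitely. This rests on excluding a configuration that resembles an infinite wheel, with a circuit as its rim and a cocircuit as its spokes. The closest earlier result of this kind that we know is the theorem of Bowler and Carmesin~\cite{BCubi} that a tame matroid whose circuits are topological circles and whose cocircuits are bonds of a locally finite graph is a $\Psi$-matroid.

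\section{Infinite Matroids}\label{sec:matroids}

We use the matroids of Bruhn, Diestel, Kriesell, Pendavingh and Wollan~\cite{BDKPW}. Thus a \emph{matroid} on a set $E$ of \emph{edges} is given by a non-empty, downward closed family of \emph{independent} subsets of $E$ with the following two properties.
\begin{itemize}
\item[(I3)] If $I$ and $B$ are independent, $B$ is maximal and $I$ is not, then $I+x$ is independent for some $x\in B\setminus I$.
\item[(IM)] Each independent subset of a set $X\subseteq E$ is contained in a maximal independent subset of $X$.
\end{itemize}
We write $M^*$ for the dual, $M\restrict X$, $M\setminus X$ and $M/X$ for restriction, deletion and contraction, and $\spn_M$ for the closure operator. A matroid is \emph{finitary} if its circuits are finite and \emph{cofinitary} if its cocircuits are finite. If $I$ is a base of $M\restrict X$, then $J\subseteq E\setminus X$ is a base of $M/X$ exactly when $I\cup J$ is a base of $M$. The following facts are standard as well, see~\cite{BDKPW,BW}.

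\begin{fact}\label{fact:basic}
Let $M$ be a matroid on $E$.
\begin{enumerate}[label=(\alph*)]
\item\label{f:orth} No circuit meets a cocircuit in exactly one edge. A set $S\subseteq E-e$ spans $e$ if and only if some circuit through $e$ is contained in $S+e$, and it fails to span $e$ if and only if some cocircuit through $e$ avoids $S$.
\item\label{f:minor} Every circuit of $M/X\setminus Z$ has the form $C\setminus X$ for a circuit $C$ of $M$ avoiding~$Z$. Conversely, for every such $C$ the set $C\setminus X$ is a union of circuits of $M/X\setminus Z$, and it is a single circuit if $X\subsetneq C$.
\item\label{f:elim} If $C$ and $C'$ are circuits, $e\in C\cap C'$ and $f\in C\setminus C'$, then $(C\cup C')-e$ contains a circuit through $f$.
\item\label{f:bases} If $B$ and $B'$ are bases and $B\setminus B'$ is finite, then $|B'\setminus B|=|B\setminus B'|$.
\end{enumerate}
\end{fact}

By~\ref{f:minor} and its dual, minors of tame matroids are tame.

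Let $B$ be a base. For $e\notin B$ let $C(e,B)$ be the unique circuit in $B+e$, and for $f\in B$ let $C^*(f,B)$ be the unique cocircuit in $(E\setminus B)+f$. We have $f\in C(e,B)$ if and only if $e\in C^*(f,B)$, and in that case the two sets meet exactly in $\{e,f\}$. Joining all such pairs $e,f$ gives a bipartite graph $G_B$ with vertex set $E$, the \emph{fundamental graph} of~$B$. It is also the fundamental graph of the base $E\setminus B$ of $M^*$.

\begin{fact}[{\cite[Section 3]{BW}}]\label{fact:comp}
Being equal or lying in a common circuit is an equivalence relation on the edges of a matroid.
\end{fact}

The classes are the \emph{components} of the matroid. Every cocircuit $D$ lies in one component, since for distinct $e,f\in D$ there is a base $B$ with $B\cap D=\{f\}$, and then $f\in C(e,B)$.

\begin{obs}\label{obs:split}
Let $B$ be a base of $M$ and let $S\subseteq E$. If every circuit $C(e,B)$ is contained in $S$ or disjoint from $S$, then the same holds for every circuit of $M$.
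\end{obs}

\begin{proof}
The sets $B\cap S$ and $B\setminus S$ are bases of $M\restrict S$ and $M\setminus S$ respectively. So for every base $I$ of $M\restrict S$ the set $I\cup(B\setminus S)$ is a base of $M$, and hence so is $I\cup J$ for every base $J$ of $M\setminus S$. A circuit meeting both $S$ and $E\setminus S$ would be contained in such a union.
\end{proof}

A set has \emph{finite nullity} if it can be made independent by removing finitely many edges. This property is preserved when we pass to a subset, add finitely many edges to the set, or contract finitely many edges of the matroid.

\begin{obs}\label{obs:nullity}
Every family of circuits contained in a set of finite nullity has a finite subfamily with the same union.
\end{obs}

\begin{proof}
Otherwise such a set $S$ contains circuits $C_j$ and edges $e_j\in C_j\setminus\bigcup_{i<j}C_i$ for $j\in\N$. By induction on $j$, the set $S\setminus\{e_i\colon i\in\N\}$ spans every $e_j$. Thus $M\restrict S$ has a base missing infinitely many edges of $S$, and also one missing only finitely many. This contradicts Fact~\ref{fact:basic}\ref{f:bases}.
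\end{proof}

\section{Preparatory Lemmas}\label{sec:prep}

\subsection{A forbidden configuration}
We begin with the wheel-like configuration mentioned in the introduction. The set $H$ plays the role of the rim and $D$ that of the spokes.

\begin{lemma}\label{lem:wheel}
There is no matroid $N$ with a partition of its ground set into sets $H$ and $D$, a base $B$, and distinct edges $c_i\in H\setminus B$ and $d_i\in D\cap B$ for $i\in\N$, such that
\begin{enumerate}[label=(\alph*)]
\item\label{w:link} $d_i\in C(c_i,B)$ for every $i$;
\item\label{w:tame} every circuit meets $D$ finitely and every cocircuit meets $H$ finitely;
\item\label{w:null} $H$ has finite nullity in $N$ and $D$ has finite nullity in $N^*$;
\item\label{w:large} some circuit contains all the $c_i$ and some cocircuit contains all the $d_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $N$ is such a matroid. The hypotheses are self-dual: they hold for $N^*$ and the complement of $B$ after interchanging $H$ with $D$ and $c_i$ with $d_i$. Put $C_i:=C(c_i,B)$ and $C_i^*:=C^*(d_i,B)$, so that $C_i\cap C_i^*=\{c_i,d_i\}$. An edge $f\in B$ lies in $C_i$ only if $c_i\in C^*(f,B)$. Hence by~\ref{w:tame} every edge lies in only finitely many of the $C_i$ and, dually, in only finitely many of the $C_i^*$.

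Fix a non-principal ultrafilter $\mathcal{U}$ on $\N$, and say that something holds for \emph{most}~$i$ if it holds for all $i$ in some member of $\mathcal{U}$. A \emph{cofinite minor} is a minor $N/X\setminus Z$ with $X$ and $Z$ finite. In a cofinite minor, we call a circuit \emph{large} if it contains $c_i$ for most~$i$, and a cocircuit \emph{large} if it contains $d_i$ for most~$i$. By~\ref{w:tame} and~\ref{w:null}, a finite union of circuits of a cofinite minor has finite nullity. Observation~\ref{obs:nullity} gives the following.
\begin{itemize}
\item[$(*)$] If a family of circuits of a cofinite minor lies in a set of finite nullity and covers $c_i$ for most $i$, then one of its members is large.
\end{itemize}

\begin{clm}\label{clm:avoid}
Every finite set $F$ is avoided by a large circuit of $N$.
\end{clm}

\begin{proof}
By~\ref{w:large} there is a large circuit $Q$. Choose it with $|Q\cap F|$ minimum, and suppose that there is an $s\in Q\cap F$. Let $L$ be the cofinite set of those $i$ for which $C_i$ avoids $F$, and put
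\[
S:=\big((Q-s)\setminus\{c_i\colon i\in L\}\big)\cup\bigcup_{i\in L}(C_i-c_i).
\]
This set does not contain $s$, but it spans $Q-s$ and therefore $s$. Let $Q'\subseteq S+s$ be a circuit through $s$. Then $Q'\cap F\subseteq Q\cap F$. Moreover $Q'$ contains no $c_i$ with $i\in L$, as the sets $C_j-c_j$ lie in $B$. By Fact~\ref{fact:basic}\ref{f:elim}, every $c_i\in Q$ with $i\in L$ lies in a circuit contained in $(Q\cup Q')-s$. One of these circuits is large by $(*)$, contrary to the choice of~$Q$.
\end{proof}

\begin{clm}\label{clm:switch}
An edge of a cofinite minor lies in a large circuit of that minor if and only if it lies in a large cocircuit of it.
\end{clm}

\begin{proof}
By duality it is enough to prove one direction. Let $s$ lie in a large cocircuit $Q^*$ of $N'=N/X\setminus Z$. By Claim~\ref{clm:avoid} some large circuit of $N$ avoids $X\cup Z$. In $N'$ this set has finite nullity and is a union of circuits, so by $(*)$ the minor $N'$ has a large circuit $Q$.

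Choose $i$ such that $c_i\in Q$, $d_i\in Q^*$, and $C_i\cup C_i^*$ avoids $X\cup Z$. Then $N'$ has a circuit through $c_i$ inside $C_i$ and a cocircuit through $c_i$ inside $C_i^*$. By Fact~\ref{fact:basic}\ref{f:orth} both contain $d_i$. Hence $s$, $d_i$ and $c_i$ lie in one component of $N'$, and some circuit $Q'$ of $N'$ contains $s$ and meets $Q$. By Fact~\ref{fact:comp}, applied to $N'\restrict(Q\cup Q')$, the circuits through $s$ inside $Q\cup Q'$ cover $Q$. One of them is large by $(*)$.
\end{proof}

Let $s:=c_0$. We define increasing sequences of finite sets $X_n\subseteq D$ and $Z_n\subseteq H-s$ such that $s$ lies in a large circuit of $N/X_n\setminus Z_n$ and, with $Y_n:=(H-s)\setminus Z_n$,
\begin{equation}\label{eq:toggle}
s\in\spn_N(X_{n+1}\cup Y_n)\qquad\text{and}\qquad s\notin\spn_N(X_{n+1}\cup Y_{n+1}).
\end{equation}
Start with $X_0=Z_0=\emptyset$. Given $X_n$ and $Z_n$, take a large circuit $Q$ through $s$ in $N/X_n\setminus Z_n$ and let $X_{n+1}:=X_n\cup(Q\cap D)$. This set is finite by~\ref{w:tame}, and the first half of~\eqref{eq:toggle} holds. Now $Q\setminus D$ is a large circuit through $s$ in $N/X_{n+1}\setminus Z_n$. By Claim~\ref{clm:switch} this minor has a large cocircuit $Q^*$ through $s$. Let $Z_{n+1}:=Z_n\cup((Q^*\cap H)-s)$, which is again finite. As $Q^*$ avoids $Y_{n+1}$, the second half of~\eqref{eq:toggle} holds. Finally, $Q^*\setminus Z_{n+1}$ is a large cocircuit through $s$ in $N/X_{n+1}\setminus Z_{n+1}$, so by Claim~\ref{clm:switch} the recursion can continue.

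Let $S:=\bigcup_n X_n\cup\bigcap_n Y_n$. A circuit through $s$ in $S+s$ would meet $D$ finitely, and so would lie in $(X_{n+1}\cup Y_{n+1})+s$ for large $n$. A cocircuit through $s$ avoiding $S$ would meet $H$ finitely, and so would avoid $X_{n+1}\cup Y_n$ for large $n$. Both are excluded by~\eqref{eq:toggle}, which contradicts Fact~\ref{fact:basic}\ref{f:orth}.
\end{proof}

\subsection{Slim sets}
For the rest of Section~\ref{sec:prep}, let $M$ be a tame matroid on~$E$. The \emph{hull} of $A\subseteq E$ with respect to a base $B$ is
\[
\hull_B(A):=A\cup\bigcup_{a\in A\setminus B}C(a,B).
\]
We call $A$ \emph{slim} if it meets every cocircuit finitely, and \emph{strongly slim} if $\hull_B(A)$ is slim for every base $B$. Both properties are preserved under taking subsets and finite unions. A set is \emph{(strongly) coslim} if it is (strongly) slim in $M^*$. Tameness says that circuits are slim. Our aim is to show that the same is true of their iterated hulls.

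\begin{obs}\label{obs:slim}
Let $H$ be slim and let $B$ be a base.
\begin{enumerate}[label=(\alph*)]
\item\label{s:finite} Every edge lies in $C(a,B)$ for only finitely many $a\in H\setminus B$.
\item\label{s:matching} If a cocircuit $D$ avoids $H$ and meets $\hull_B(H)$ infinitely, then there are distinct $c_i\in H\setminus B$ and $d_i\in D\cap B$ for $i\in\N$ such that $d_j\in C(c_i,B)$ if and only if $i=j$.
\end{enumerate}
\end{obs}

\begin{proof}
Part~\ref{s:finite} holds because $H\cap C^*(f,B)$ is finite for every $f\in B$. In~\ref{s:matching}, the subgraph of $G_B$ between $H\setminus B$ and $D\cap B$ has infinitely many adjacent pairs, and it is locally finite by~\ref{s:finite} and tameness. So it has an infinite induced matching.
\end{proof}

If some base witnesses that a slim set is not strongly slim, then we can replace it by a base that is adapted to the set.

\begin{lemma}\label{lem:adapt}
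Let $H$ be slim, let $I$ be a base of $M\restrict H$, and let $D$ be a cocircuit which avoids $H$ and meets $\hull_B(H)$ infinitely for some base $B$. Then there are a set $X\subseteq E\setminus(H\cup D)$ and a base $B'$ of $M$ such that
\begin{enumerate}[label=(\roman*)]
\item\label{a:hyp} $X\cup I$ is a base of $M\setminus D$;
\item\label{a:between} $X\subseteq B'\subseteq X\cup I\cup D$;
\item\label{a:inf} $D$ meets $\hull_{B'}(I\setminus B')$ infinitely.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $c_i$ and $d_i$ as in Observation~\ref{obs:slim}\ref{s:matching}, and put $J:=B\cap D$ and $J':=\{d_i\colon i\in\N\}$. The circuits $C(c_i,B)$ show that $H\cup(B\setminus J')$ spans $J'$. Let $X_0\subseteq B\setminus(H\cup D)$ be maximal such that $X_0\cup I$ is independent. Then $X_0\cup I$ spans $H\cup(B\setminus D)$, so $X_0\cup I\cup(J\setminus J')$ spans $J'$.

It follows that $M\restrict(X_0\cup I\cup J)$ has a base $B_1\supseteq X_0\cup I$ avoiding $J'$. It also has a base $B_2\supseteq X_0\cup J$, because $X_0\cup J\subseteq B$. Since $B_2\setminus B_1$ is infinite, so is $Y:=B_1\setminus B_2=I\setminus B_2$ by Fact~\ref{fact:basic}\ref{f:bases}. Note that $X_0\cup(I\setminus Y)\cup D$ contains $B_2$ and hence spans~$Y$.

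Extend $X_0\cup I$ to a base $X\cup I$ of $M\setminus D$, where $X\cap I=\emptyset$. As $I$ spans $H$, the set $X$ avoids $H$. The set $X\cup(I\setminus Y)\cup D$ is spanning in $M$, so it contains a base $B'\supseteq X$. This gives~\ref{a:hyp} and~\ref{a:between}. Since $X\cup I$ is independent, each of the infinitely many circuits $C(y,B')$ with $y\in Y$ meets $D$. Now~\ref{a:inf} follows from Observation~\ref{obs:slim}\ref{s:finite}.
\end{proof}

\begin{lemma}\label{lem:circuit}
Every circuit of $M$ is strongly slim.
\end{lemma}

\begin{proof}
Suppose that a cocircuit $D$ meets $\hull_B(C)$ infinitely, where $C$ is a circuit and $B$ is a base. Let $H:=C\setminus D$. By tameness $C\cap D$ is finite and its hull is slim, so $D$ meets $\hull_B(H)$ infinitely. Let $I$ be a base of $M\restrict H$, and note that $|H\setminus I|\le1$. Take $X$ and $B'$ from Lemma~\ref{lem:adapt}. We show that
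\[
N:=(M/X)\restrict(H\cup D),
\]
with its base $B'\setminus X$, contradicts Lemma~\ref{lem:wheel}.

Observation~\ref{obs:slim}\ref{s:matching} provides distinct edges $c_i\in I\setminus B'$ and $d_i\in D\cap B'$ with $d_i\in C(c_i,B')$. The fundamental circuit of $c_i$ in $N$ is $C(c_i,B')\setminus X$, so condition~\ref{w:link} holds. Condition~\ref{w:tame} follows from the tameness of $M$ and Fact~\ref{fact:basic}\ref{f:minor}. For every $d\in D$ the set $(X\cup I)+d$ is a base of $M$, so $I+d$ is a base of $N$. Since $I$ spans $H$, it follows that $D$ is a cocircuit of $N$. Also $I$ is independent in $N$ and $C\setminus I$ is finite, so $C$ has finite nullity in $N$. This gives~\ref{w:null}. Finally, $C$ is a union of circuits of $N$, and by Observation~\ref{obs:nullity} one of them contains infinitely many $c_i$. After passing to a subsequence we obtain~\ref{w:large}.
\end{proof}

\begin{lemma}\label{lem:hull}
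If $A$ is strongly slim, then so is $\hull_B(A)$ for every base $B$.
\end{lemma}

\begin{proof}
Suppose that a cocircuit $D$ meets some hull of $\hull_B(A)$ infinitely. Let
\[
A':=\{a\in A\setminus B\colon C(a,B)\cap D=\emptyset\}\qquad\text{and}\qquad H:=\hull_B(A').
\]
Then $H$ is slim and avoids $D$. Since $D$ meets $\hull_B(A)$ finitely, Observation~\ref{obs:slim}\ref{s:finite} shows that $A'$ is cofinite in $A\setminus B$. So $\hull_B(A)$ is the union of $H$, $A$ and finitely many circuits. The set $A$ and these circuits are strongly slim, and therefore $D$ meets some hull of $H$ infinitely.

Apply Lemma~\ref{lem:adapt} with the base $I:=H\cap B$ of $M\restrict H$ to get $X$ and $B'$. By~\ref{a:between}, the set $A'$ avoids $B'$. As $A$ is strongly slim, the argument above shows that $C(a,B')$ avoids $D$ for all but finitely many $a\in A'$. For each such $a$, both $C(a,B')$ and $C(a,B)$ are contained in $(X\cup I)+a$. Since $X\cup I$ is independent they coincide, and so $C(a,B)$ avoids $I\setminus B'$.

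The circuits $C(a,B)$ with $a\in A'$ cover $I$. We conclude that finitely many of them cover $I\setminus B'$. Thus $I\setminus B'$ is strongly slim by Lemma~\ref{lem:circuit}, which contradicts~\ref{a:inf}.
\end{proof}

\subsection{Good orders}
We call a linear order on a set $A\subseteq E$ \emph{good} if
\begin{itemize}
\item every infinite strictly decreasing sequence in $A$ has an infinite subsequence whose terms form a strongly slim set, and
\item every infinite strictly increasing sequence in $A$ has an infinite subsequence whose terms form a strongly coslim set.
\end{itemize}
The reverse of a good order for $M$ is good for $M^*$. A set is \emph{orderable} if it has a good order. Finite sets and subsets of orderable sets are orderable. So is the union of two orderable sets $A$ and $A'$, as we may place $A$ before $A'\setminus A$.

An infinite subset of a circuit is not coslim, and an infinite subset of a cocircuit is not slim. This gives the property of good orders that the greedy rule needs.

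\begin{obs}\label{obs:max}
Let $A$ carry a good order. If a circuit $C$ meets $A$, then $C\cap A$ has a largest element. If a cocircuit $D$ meets $A$, then $D\cap A$ has a smallest element. \qed
\end{obs}

\begin{lemma}\label{lem:neighbours}
If $A$ is orderable and $B$ is a base, then the set of neighbours of $A$ in $G_B$ is orderable.
\end{lemma}

\begin{proof}
We may treat $A\setminus B$ and $A\cap B$ separately, and the two cases are dual. So assume that $A\cap B=\emptyset$, fix a good order on $A$, and let $A'\subseteq B$ be the set of neighbours of $A$. For $y\in A'$ let $\pi(y)$ be the smallest element of $C^*(y,B)\cap A$, which exists by Observation~\ref{obs:max}. Order $A'$ by letting $y<y'$ whenever $\pi(y)<\pi(y')$, and by a reversed well-order inside each fibre of $\pi$. We show that this order is good.

Let $(y_i\colon i\in\N)$ be strictly monotone and put $a_i:=\pi(y_i)$. If $a_i$ is eventually equal to some $a$, then $(y_i)$ is decreasing and has a tail in $C(a,B)$, so we are done by Lemma~\ref{lem:circuit}. Otherwise we pass to a subsequence along which $(a_i)$ is strictly monotone, necessarily in the same direction as $(y_i)$. After passing to a further subsequence, the set $W:=\{a_i\colon i\in\N\}$ is strongly slim in the decreasing case and strongly coslim in the increasing case. Let $Y:=\{y_i\colon i\in\N\}$. In the decreasing case $Y\subseteq\hull_B(W)$ is strongly slim by Lemma~\ref{lem:hull}.

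In the increasing case, the choice of $\pi$ gives
\begin{equation}\label{eq:triangular}
y_i\in C(a_i,B)\cap Y\subseteq\{y_0,\dots,y_i\}\qquad\text{for every } i.
\end{equation}
We claim that $B':=(B\setminus Y)\cup W$ is a base. By~\eqref{eq:triangular} and induction it spans every~$y_i$, so it is spanning. For each $n$ we can exchange $y_i$ for $a_i$ in $B$ successively for $i=n,n-1,\dots,0$, because by~\eqref{eq:triangular} the circuit $C(a_i,B)$ is still a fundamental circuit when its turn comes. Hence $(B\setminus Y)\cup\{a_0,\dots,a_n\}$ is independent. As every circuit meets $W$ finitely, $B'$ is independent too.

For $y\in Y$ the circuit $C(y,B')$ is not contained in $B$, so it contains some $a\in W$. Thus $Y\subseteq\bigcup_{a\in W}C^*(a,B')$. This union is the hull of $W$ in $M^*$ with respect to the base $E\setminus B'$. By Lemma~\ref{lem:hull}, applied to $M^*$, the set $Y$ is strongly coslim.
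\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
Contracting $P\cap R$ and deleting the edges outside $P\cup R$ leaves a tame matroid in which $P\setminus R$ and $R\setminus P$ are bases. Adding $P\cap R$ to any base of this minor gives a base of the original matroid. So we may assume that $P$ and $R$ partition the ground set $E$ of our matroid $M$. Then $P$ and $R$ are also bases of~$M^*$.

The graph $G:=G_P\cup G_R$ is bipartite with classes $P$ and $R$. Choose a root from $P$ in each component of $G$ that meets $P$. A \emph{layer} is the set of vertices at distance $2k$ from one of the roots, for some $k\in\N$, and it is \emph{even} or \emph{odd} according to the parity of~$k$. The non-empty layers partition $P$. Let $P_{\mathrm{even}}$ and $P_{\mathrm{odd}}$ be the unions of the even and of the odd layers.

By Lemma~\ref{lem:neighbours} and induction on $n$, the set of vertices at distance at most $n$ from a given root is orderable. In particular each layer has a good order. We concatenate these orders, putting all even layers before all odd ones, to obtain a linear order $<$ on $P$. From now on we use only the following properties.
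\begin{enumerate}[label=(\roman*)]
\item\label{l:good} The order $<$ is good on each layer.
\item\label{l:before} Every element of $P_{\mathrm{even}}$ precedes every element of $P_{\mathrm{odd}}$.
\item\label{l:nbrs} In $G$, each $r\in R$ has neighbours in at most one even layer and in at most one odd layer.
\end{enumerate}
For $X\subseteq R$ define
\[
\phi(X):=\big\{p\in P\colon p\in\spn_M(X\cup\{q\in P\colon q<p\})\big\}.
\]
This map is monotone. Fix $X\subseteq R$ and let $T:=(P\setminus\phi(X))\cup X$.

\begin{clm}\label{clm:indep}
The set $T$ is independent in $M$.
\end{clm}

\begin{proof}
For a layer $L$, let $\overline{L}$ consist of $L$ and its neighbours in $G$. Suppose that $T$ contains a circuit $C$. Since $R$ is independent, $C$ meets $P$.

Assume first that $C$ avoids $P_{\mathrm{odd}}$, and let $L$ be an even layer that it meets. The matroid $M\setminus P_{\mathrm{odd}}$ has the base $R$, with fundamental circuits $C(p,R)$ for $p\in P_{\mathrm{even}}$. By~\ref{l:nbrs}, each of these is contained in $\overline{L}$ or avoids it. Observation~\ref{obs:split} yields $C\cap P\subseteq L$. So $C\cap P$ has a largest element $p$ by Observation~\ref{obs:max}. As $C\cap R\subseteq X$, the circuit $C$ shows that $p\in\phi(X)$, although $p\in T$.

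Now assume that $C$ meets an odd layer $L$. By Fact~\ref{fact:basic}\ref{f:minor}, the matroid $M/P_{\mathrm{even}}$ has a circuit $C'\subseteq C$ that meets $L$. This matroid has the base $P_{\mathrm{odd}}$, with fundamental circuits $C(r,P)\setminus P_{\mathrm{even}}$ for $r\in R$. Again by~\ref{l:nbrs}, each of these is contained in $\overline{L}$ or avoids it. Hence $C'\cap P\subseteq L$, and $C'\cap P$ has a largest element $p$ because it is a non-empty subset of $C\cap L$. In $M$ the edge $p$ is spanned by $P_{\mathrm{even}}\cup(C'-p)$. By~\ref{l:before} we get $p\in\phi(X)$, the same contradiction.
\end{proof}

It remains to show that $T$ is spanning. Passing to $M^*$ does not change the graph~$G$. If we also reverse $<$ and interchange the words `even' and `odd', then \ref{l:good}--\ref{l:nbrs} remain true. Let $\phi^*$ be the map defined from these dual data. By Fact~\ref{fact:basic}\ref{f:orth}, for $p\in P$ we have
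\[
p\notin\phi(X)\quad\Longleftrightarrow\quad p\in\spn_{M^*}\big((R\setminus X)\cup\{q\in P\colon q>p\}\big).
\]
That is, $\phi^*(R\setminus X)=P\setminus\phi(X)$. Claim~\ref{clm:indep}, applied to the dual data and the set $R\setminus X$, shows that $\phi(X)\cup(R\setminus X)=E\setminus T$ is independent in $M^*$. So $T$ is spanning in $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A base partitioning is both a base covering and a base packing. For the converse, let $(P_i\colon i\in K)$ be a base packing and $(R_i\colon i\in K)$ a base covering of a family $(M_i\colon i\in K)$ of tame matroids on $E$. Let $\phi_i$ be the map given by Theorem~\ref{thm:exchange} for the bases $P_i$ and $R_i$ of $M_i$. For each $e\in E$ fix an index $i(e)$ with $e\in R_{i(e)}$. For $Z\subseteq E$ put
\[
X_i(Z):=\{e\in Z\setminus P_i\colon i(e)=i\}
\]
and
\[
\Phi(Z):=\Big(E\setminus\bigcup_{i\in K}P_i\Big)\cup\bigcup_{i\in K}\phi_i(X_i(Z)).
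\]
The map $\Phi$ is monotone on $\mathcal{P}(E)$, so by the Knaster-Tarski theorem~\cite{Tarski} there is a set $Z$ with $\Phi(Z)=Z$. Since the $P_i$ are pairwise disjoint,
\begin{equation}\label{eq:fixed}
Z\cap P_i=\phi_i(X_i(Z))\subseteq P_i\setminus R_i\qquad\text{for every } i\in K.
\end{equation}
Therefore $B_i:=(P_i\setminus Z)\cup X_i(Z)$ is a base of $M_i$. The sets $P_i\setminus Z$ partition $E\setminus Z$, because $Z$ contains all the edges that the packing misses. Every $e\in Z$ lies in $R_{i(e)}$ and hence, by~\eqref{eq:fixed}, not in $P_{i(e)}$. So the sets $X_i(Z)$ partition $Z$, and $(B_i\colon i\in K)$ is a base partitioning.
\end{proof}

\section{A counterexample in ZFC}\label{sec:example}

The \emph{finitarisation} of a matroid $M$ is the matroid whose circuits are the finite circuits of $M$. Following~\cite{ACF}, we call $M$ \emph{nearly finitary} if $B'\setminus B$ is finite whenever a base $B$ of $M$ is contained in a base $B'$ of the finitarisation.

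Our example truncates a finitary matroid by an amount which depends on the class of a set modulo finite changes. Choosing bases class by class goes back to Bowler and Geschke~\cite{BG}, and generalised truncations were studied by Gollin and Jo\'o~\cite{GJ}, in both cases under additional set-theoretic assumptions. Upper and lower limits of counting functions have been used to select bases in the ZFC counterexample to the Packing/Covering Conjecture~\cite{OAI}. The construction below uses a simpler counting function and needs no transfinite recursion.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
For $X\subseteq\N$ and $n\ge1$ let
\[
s_n(X):=|X\cap\{0,\dots,2n-1\}|-n\qquad\text{and}\qquad f(X):=\limsup_{n\to\infty}s_n(X),
\]
so that $f(X)\in\mathbb{Z}\cup\{\pm\infty\}$. If $X\subseteq Y$, then $s_n(Y)-s_n(X)$ increases to $|Y\setminus X|\in\N\cup\{\infty\}$. Hence
\begin{equation}\label{eq:diff}
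f(Y)-f(X)=|Y\setminus X|\quad\text{if $X\subseteq Y$ and $f(X)$ or $f(Y)$ is finite.}
\end{equation}
Let $V$ be the set of even numbers. Put $\delta(X):=2$ if $X\mathbin{\triangle}V$ is finite, and $\delta(X):=-1$ otherwise.

The sets $X$ with $s_n(X)\le2$ for all $n$ are the independent sets of a finitary matroid~$L$, since upper bounds along a chain of sets define a matroid on every finite ground set and the condition has finite character. Let $\mathcal{I}$ consist of the $L$-independent sets $X$ with $f(X)\le\delta(X)$.

\begin{clm}
The pair $M:=(\N,\mathcal{I})$ is a nearly finitary matroid. Its bases are the $L$-independent sets $X$ with $f(X)=\delta(X)$.
\end{clm}

\begin{proof}
Removing finitely many edges from a member of $\mathcal{I}$ keeps $\delta$ and does not increase $f$, while removing infinitely many makes $f$ equal to $-\infty$. So $\mathcal{I}$ is downward closed, and it contains $\emptyset$.

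Let $I\in\mathcal{I}$. If $f(I)=\delta(I)$, then no edge can be added to $I$, so $I$ is maximal. Suppose that $f(I)<\delta(I)$. Then $I+x\in\mathcal{I}$ whenever $I+x$ is $L$-independent. Since $s_n(I)\le1$ for all large $n$, this is the case for all but finitely many $x$ in the infinite set $\N\setminus I$. This proves the description of the maximal sets.

For (I3), let $I\in\mathcal{I}$ be non-maximal and let $B\in\mathcal{I}$ be maximal. If $B\setminus I$ is infinite, we are done by the previous paragraph. Otherwise $f(B\cap I)$ is finite, and so $I\setminus B$ is finite by~\eqref{eq:diff}. Then $f(I)<\delta(I)=\delta(B)=f(B)$, which gives $|I\setminus B|<|B\setminus I|$. Augmentation in the finite matroid $(L/(B\cap I))\restrict(B\mathbin{\triangle}I)$ provides an $x\in B\setminus I$ such that $I+x$ is $L$-independent, and hence in $\mathcal{I}$.

For (IM), let $I\in\mathcal{I}$ and $I\subseteq X\subseteq\N$. Extend $I$ to a maximal $L$-independent subset $J$ of $X$. If $J\in\mathcal{I}$, we are done. Otherwise $k:=f(J)-\delta(J)$ is a positive integer. The set $J\setminus I$ has at least $k$ elements, for if it is finite, then $\delta(I)=\delta(J)$ and $|J\setminus I|=f(J)-f(I)\ge k$. Removing $k$ of these elements from $J$ leaves a maximal member of $\mathcal{I}$ between $I$ and $X$.

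Every finite $L$-independent set lies in $\mathcal{I}$, so $L$ is the finitarisation of $M$. If a base $B$ of $M$ is contained in a base $B'$ of $L$, then $|B'\setminus B|\le 2-(-1)=3$ by~\eqref{eq:diff}.
\end{proof}

The bases of $N$ are the \emph{transversals} of the pairs $\{2n,2n+1\}$, that is, the sets on which every $s_n$ vanishes. The complement of a transversal is a transversal. The set $V\cup\{1,3\}$ is a base of $M$. So is $T-t$ whenever $T$ is a transversal with $T\mathbin{\triangle}V$ infinite and $t\in T$. Write $W:=\N\setminus V$.

The family $(M,N)$ has the base covering $(V\cup\{1,3\},W)$ and the base packing $(W-1,V)$. A base partitioning would require a transversal to be a base of $M$. This is impossible, since $\delta$ never takes the value $0$.

The family $(M,M)$ has the base covering $(V\cup\{1,3\},W-1)$. If $T$ is the set of numbers congruent to $0$ or $3$ modulo $4$, then $(T-0,(\N\setminus T)-1)$ is a base packing. Suppose that both $X$ and $\N\setminus X$ are bases of $M$. As $s_n(\N\setminus X)=-s_n(X)$, we have
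\[
\delta(X)+\delta(\N\setminus X)=\limsup_{n\to\infty}s_n(X)-\liminf_{n\to\infty}s_n(X).
\]
If both sets differ infinitely from $V$, then the left side is $-2$ and the right side is non-negative. If one of them differs finitely from $V$, then the left side is $1$, whereas $s_n(X)$ is eventually constant and the right side is $0$. Hence $(M,M)$ has no base partitioning.
\end{proof}

\end{document}
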